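\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title[Sharp limit theorems for random pseudomatrices]
{Sharp central limit theorems for random pseudomatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Lenczewski's central limit theorems for sums of matricially free random variables. The variables may be unbounded and their variances need not be constant on blocks. We show that a Lindeberg condition is necessary and sufficient for the tracial theorem. For limit laws with bounded density we find the optimal Berry--Esseen rate. It is $n^{-(p-2)/4}$ under moments of order $2<p<4$, and $n^{-1/2}\log n$ under moments of order four or higher. For the block variances of the original theorems the logarithm disappears. As an application, we obtain the optimal rate in the monotone central limit theorem under a fourth moment condition.
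\end{abstract}
\maketitle

\section{Introduction}

Matricial freeness was introduced by Lenczewski \cite{L1} as a notion of independence for arrays which is related to freeness, to monotone independence and to random matrices. The main theorems of \cite{L1} concern the {\it random pseudomatrices}
$$
S(n)=\sum_{i,j=1}^{n}X_{i,j}(n)
$$
with centered matricially free entries. They assume that the $m$-th moments of the entries are $O(n^{-m/2})$ for every $m$, and that the variances are constant on the blocks of a fixed $r\times r$ pattern with positive diagonal. Then $S(n)$ converges in distribution to a {\it matricial semicircle law}, both in the distinguished state (the standard theorem) and in the average of the conditions (the tracial theorem). Joint limits of blocks were obtained in \cite{L2} under the same moment assumption.

Two questions remain: what is really needed for convergence, and how fast is it? Answers exist for neighboring models. Jekel and Liu \cite{JL} proved quantitative limit theorems for bounded variables and iterations of an independence given by a fixed tree. Jekel, Oussi and Wysocza\'nski \cite{JOW} proved weak convergence for identically distributed, possibly unbounded, variables indexed by general sequences of digraphs. Operator-valued Berry--Esseen estimates were given in \cite{ABT,BM}.

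Optimal rates are known for the three basic independences. In the free case, third moments give the rate $n^{-1/2}$ in the Kolmogorov distance \cite{CG}, and Maejima and Sakuma \cite{MS1} extended this to the classical Lyapunov bound. The same authors found the optimal exponents for the L\'evy distance in the boolean case \cite{MS2}. In the monotone case, Arizmendi, Salazar and Wang \cite{ASW} obtained the optimal rate $n^{-1/4}$ under a condition implied by a finite sixth moment, while for a finite fourth moment their bound is $n^{-1/8}$. We know of no necessary condition, and no Kolmogorov or Wasserstein rate, for general pseudomatrices.

In this paper we answer both questions. Suppose that the variances are small and have bounded row and column sums. Then the tracial theorem holds {\it if and only if} the entries satisfy the Lindeberg condition which Pastur \cite{Pa} used for random matrices (Theorem 3.1).

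Our main result (Theorem 5.1) is an estimate which is uniform over all variance matrices with bounded column sums. For entries of size $n^{-1/2}$ with moments of order $p$, it gives the rates
$$
n^{-(p-2)/4}\quad (2<p<4),\qquad\qquad \frac{\log n}{\sqrt n}\quad (p=4).
$$
They hold in both states for the Wasserstein distance, and also for the Kolmogorov distance if the matricial semicircle law has a bounded density. In the Kolmogorov distance both rates are optimal. In contrast to the classical and free cases, the logarithm is needed even for bounded entries and the standard semicircle limit. For the block variances of \cite{L1} we obtain the rate $n^{-1/2}$ from fourth moments (Theorem 6.1), and no lower moment suffices. We also obtain the monotone rate $n^{-1/4}$ from fourth moments, for summands which need not be identically distributed. The specific free and boolean bounds of \cite{MS1,MS2} do not follow from our results. We do not know whether the logarithm is needed for the Wasserstein distance.

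We compare $S(n)$ with a weighted tree embedded in the same Hilbert space. The idea of such a coupling comes from \cite{JL}. We estimate the error only on the embedded tree, where four moments suffice, and we isolate its first-order part, which alone produces the logarithm.

Section 2 fixes the framework. The Lindeberg condition is treated in Section 3. The resolvent estimates of Section 4 are applied to arbitrary variances in Section 5 and to block variances in Section 6. Section 7 contains the lower bounds.

\section{Pseudomatrices and weighted trees}

In this Section we recall the Hilbert space realization of \cite[Sections 2--3]{L1}, in a form which allows unbounded entries. We write $z=x+\ii y\in\C^{+}$ and $G_\mu(z)=\int(z-t)^{-1}\mu(dt)$. Inner products are linear in the first argument.

For $i,j\in[n]=\{1,\ldots,n\}$, let $X_{i,j}$ be a self-adjoint operator on a Hilbert space $\cH_{i,j}$, and let $\xi_{i,j}$ be a unit vector in its domain. The symbol $\E$ denotes integration with respect to the distribution of $X_{i,j}$ in $\xi_{i,j}$. We always assume that $\E X_{i,j}=0$, and we set
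$$
v_{i,j}=\E X_{i,j}^2,\qquad V=(v_{i,j}),\qquad
h_{i,j}=X_{i,j}\xi_{i,j}\in\cH^0_{i,j}:=\cH_{i,j}\ominus\C\xi_{i,j}.
$$
Then
$$
X_{i,j}=\langle\,\cdot\,,\xi_{i,j}\rangle h_{i,j}+\langle\,\cdot\,,h_{i,j}\rangle\xi_{i,j}+Y_{i,j},
$$
where $Y_{i,j}$ is self-adjoint, $Y_{i,j}\xi_{i,j}=0$ and $\|X_{i,j}-Y_{i,j}\|=\sqrt{v_{i,j}}$. Let $\sigma_{i,j}$ be the spectral measure of $Y_{i,j}$ at $h_{i,j}$. Its mass is $v_{i,j}$. By the Schur complement formula,
$$
K_{i,j}(z)=\int\frac{\sigma_{i,j}(dt)}{z-t}
$$
is the K-transform $z-1/G(z)$ of the distribution of $X_{i,j}$.

The matricially free product of these spaces is
$$
\cH=\C\xi\oplus\bigoplus_{m\ge1}\;\bigoplus_{(i_1,i_2)\ne\ldots\ne(i_m,i_m)}
\cH^0_{i_1,i_2}\otimes\cH^0_{i_2,i_3}\otimes\ldots\otimes\cH^0_{i_m,i_m}.
$$
Put $L\xi=\sum_ih_{i,i}$ and $Y\xi=0$. On a summand whose first factor is $\cH^0_{k,l}$, put
$$
L\zeta=\sum_{i:\,(i,k)\ne(k,l)}h_{i,k}\otimes\zeta,\qquad Y=Y_{k,l}\otimes1 .
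$$
The operator $L$ is bounded, since it maps distinct summands into orthogonal subspaces. The direct sum $Y$ is self-adjoint.

\begin{Definition}
{\rm The {\it random pseudomatrix} with entries $X_{i,j}$ is the self-adjoint operator $S=L+L^*+Y$. The {\it strong pseudomatrix} is its compression to the sum of $\C\xi$ and those summands in which only the last factor is diagonal.}
\end{Definition}

For bounded entries these are the sums of the $X_{i,j}$ in the matricially free and strongly matricially free product representations of \cite{L1}. The {\it conditions} are given by unit vectors $e_j\in\cH^0_{j,j}$, which we take in the domain of $X_{j,j}$. Let $e_0=\xi$, and let $\nu_j$ be the distribution of $S$ in $e_j$. The standard and tracial distributions of $S$ are
$$
\nu_0\qquad{\rm and}\qquad\nu=\frac1n\sum_{j=1}^n\nu_j .
$$
To treat them together, we agree that the pair of indices $(i,0)$ stands for $(i,i)$. Throughout the paper,
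\begin{equation}\label{col}
\sum_{i=1}^nv_{i,j}\le s\qquad(0\le j\le n).
\end{equation}
The case $j=0$ is needed only in statements about $\nu_0$.

\begin{Remark}
{\rm Our theorems require $\|X_{j,j}e_j\|$ to be small, except in statements about $\nu_0$. Some such requirement is unavoidable, since the mean of $\nu_j$ is $\langle X_{j,j}e_j,e_j\rangle$. For the natural choice $e_j=h_{j,j}/\sqrt{v_{j,j}}$ we have $\|X_{j,j}e_j\|^2=\E X_{j,j}^4/v_{j,j}$, which is $O(1/n)$ under the assumptions of \cite{L1}.}
\end{Remark}

The next lemma is a decomposition into boolean and orthogonal convolutions, of the kind used in \cite{JL,JOW,L1}.

\begin{Lemma}\label{branch}
There are reciprocal Cauchy transforms $F_k,F_k^\circ$, $k\in[n]$, of probability measures such that
$$
F_k^\circ=z-\sum_{i\ne k}K_{i,k}(F_i),\qquad F_k=F_k^\circ-K_{k,k}(F_k^\circ),
$$
$$
\frac1{G_{\nu_0}}=z-\sum_kK_{k,k}(F_k^\circ),\qquad
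\Big|G_{\nu_k}-\frac1{F_k^\circ}\Big|\le\frac{\|X_{k,k}e_k\|}{y^2}.
$$
For the strong pseudomatrix, the second equation is replaced by $F_k=F_k^\circ$.
\end{Lemma}

\begin{proof}
Let $\cB_k$ be the direct sum of a line $\C\Omega$ and of all products $\cH^0_{i_1,i_2}\otimes\ldots\otimes\cH^0_{i_m,k}$ in which consecutive pairs differ. Define $S_k$ on $\cB_k$ in the same way as $S$, with $L\Omega=\sum_ih_{i,k}$. Let $\cB_k^\circ$ be obtained by omitting the products with $i_m=k$, and let $S_k^\circ$ be the compression of $S_k$ to it. Let $F_k,F_k^\circ$ be the reciprocal Cauchy transforms of $S_k,S_k^\circ$ in $\Omega$. We have
$$
\cB_k\ominus\C\Omega=(\cB_k^\circ\otimes\cH^0_{k,k})\oplus\bigoplus_{i\ne k}(\cB_i\otimes\cH^0_{i,k}).
$$
The compression of $S_k$ to this space is the direct sum of the operators $S_i\otimes1+P_\Omega\otimes Y_{i,k}$, where $P_\Omega$ projects onto $\C\Omega$, and $S_k^\circ$ replaces $S_i$ when $i=k$. Since
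$$
\langle(z-S_i-tP_\Omega)^{-1}\Omega,\Omega\rangle=(F_i-t)^{-1},
$$
the resolvent of the $i$-th operator has expectation $K_{i,k}(F_i)$ in $\Omega\otimes h_{i,k}$. For $i=k$ it has expectation $K_{k,k}(F_k^\circ)$. The Schur complement formula gives the first two equations. The third follows in the same way from $\cH\ominus\C\xi=\bigoplus_k\cB_k^\circ\otimes\cH^0_{k,k}$.

The isometry $J:\cB_k^\circ\to\cH$, $Jb=b\otimes e_k$, satisfies $SJ-JS_k^\circ=\langle\,\cdot\,,\Omega\rangle X_{k,k}e_k$, where $\xi_{k,k}$ is identified with $\xi$. The resolvent identity gives the inequality. In the strong case we omit from $\cB_k$ all products containing a diagonal factor, so that $\cB_k=\cB_k^\circ$.
\end{proof}

We turn to the limit laws. Fix a {\it root color} $j\in\{0,\ldots,n\}$. For a finite word $w$ over $[n]$, let $c(w)$ be its first letter, with $c(\emptyset)=j$. On the Hilbert space with orthonormal basis $(\delta_w)$, put
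$$
\ell\delta_w=\sum_{i=1}^n\sqrt{v_{i,c(w)}}\,\delta_{iw},\qquad T=\ell+\ell^*,\qquad
\rho(z)=(z-T)^{-1}\delta_\emptyset .
$$
By \eqref{col}, $\|T\|\le2\sqrt s$.

\begin{Definition}
{\rm The {\it matricial semicircle law} $\mu_j=\mu_j(V)$ is the distribution of $T$ in $\delta_\emptyset$. We write $G_j=G_{\mu_j}$ and $\mu=\frac1n\sum_{j=1}^n\mu_j$.}
\end{Definition}

These measures are symmetric, because a tree is bipartite. The Schur complement formula gives
\begin{equation}\label{qve}
G_j=\frac1{z-\sum_iv_{i,j}G_i},\qquad
\rho_\emptyset=G_j,\qquad \rho_{iw}=\sqrt{v_{i,c(w)}}\,G_i\,\rho_w,
\end{equation}
where the $\rho_w$ are the coordinates of $\rho$. For $y^2>s$, a contraction estimate shows that the first equation has only one solution with $|G_j|\le1/y$.

We say that a sequence of arrays has {\it block variances} if $[n]$ is partitioned into sets $N_1,\ldots,N_r$ of sizes $n_k$, where $|n_k-d_kn|\le1$, and
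$$
v_{i,j}=u_{k,l}/n\qquad(i\in N_k,\;j\in N_l).
$$
Here $r$, $d_k>0$ and $u_{k,l}\ge0$ are fixed. Let $B=(b_{k,l})=(d_ku_{k,l})$. Iterating \eqref{qve} for $B$ gives the continued fractions of \cite[Section 7]{L1}. Thus the standard and tracial limits found there are
\begin{equation}\label{lim}
\mu_0(B)\qquad{\rm and}\qquad\sum_{k=1}^rd_k\,\mu_k(B).
\end{equation}

\section{The Lindeberg condition}

In this Section only second moments are assumed. We consider a sequence of arrays, suppress the dependence on $n$, and put
$$
\mathcal L_j(\tau)=\sum_{i=1}^n\E\big(X_{i,j}^2\,1_{\{|X_{i,j}|>\tau\}}\big)\qquad(0\le j\le n).
$$

\begin{Theorem}\label{lind}
Suppose that \eqref{col} holds with $s$ independent of $n$, and that $\max_{i,j}v_{i,j}\to0$ and $\max_j\|X_{j,j}e_j\|\to0$.
\begin{enumerate}
\item If $\max_j\mathcal L_j(\tau)\to0$ for every $\tau>0$, then the L\'evy distance between $\nu_j$ and $\mu_j$ tends to zero, uniformly in $0\le j\le n$.
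\item If the row sums of $V$ are also at most $s$, then the following are equivalent:
\begin{enumerate}
\item $\frac1n\sum_{j=1}^n\mathcal L_j(\tau)\to0$ for every $\tau>0$;
\item the L\'evy distance between $\nu$ and $\mu$ tends to zero;
\item $G_\nu(z)-G_\mu(z)\to0$ at the single point $z=3\ii\sqrt s$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{proof}
By scaling, let $s=1$. Put $\chi(t)=t^2/(1+t^2)=1+\im(\ii-t)^{-1}$. The resolvent identity gives $\|\chi(X_{i,j})-\chi(Y_{i,j})\|\le\sqrt{v_{i,j}}$. Evaluating at $h_{i,j}$, we get
$$
\sum_i\Big|\E\big(X_{i,j}^2\chi(X_{i,j})\big)-\int\chi\,d\sigma_{i,j}\Big|\le\max_{i}\sqrt{v_{i,j}}\to0 .
$$
For measures of bounded mass, the integrals of $\chi$ tend to zero exactly when the masses outside every $[-\tau,\tau]$ do. So in both Lindeberg conditions we may replace $\mathcal L_j(\tau)$ by $\sum_i\sigma_{i,j}(|t|>\tau)$.

Let $F_0=1/G_{\nu_0}$. All functions $F_k,F_k^\circ$ have imaginary part at least $y$, and on that half-plane $|K_{i,i}|\le v_{i,i}/y$ and $|K'_{i,i}|\le v_{i,i}/y^2$. Hence Lemma \ref{branch} gives, for fixed $z$ and uniformly in $0\le k\le n$,
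\begin{equation}\label{asym}
F_k=z-\sum_{i=1}^nK_{i,k}(F_i)+o(1),\qquad G_{\nu_k}=1/F_k+o(1).
\end{equation}

{\it Sufficiency.} Fix $z$ with $y\ge2$ and let $a_k=|1/F_k-G_k|$. We have $a_k\le|F_k-1/G_k|/4$ and $|(F_i-t)^{-1}-F_i^{-1}|\le\min(|t|,1)$. By \eqref{qve} and \eqref{asym},
$$
4a_k\le\sum_i\int\min(|t|,1)\,d\sigma_{i,k}+\sum_iv_{i,k}a_i+o(1).
$$
In case (1) we take the maximum over $k$ and obtain $\max_ka_k\to0$. Under (a) we average over $k\in[n]$, use the bound on row sums, and obtain $G_\nu-G_\mu\to0$. The measures $\mu_j$ and $\mu$ lie in the weakly compact set of probability measures on $[-2,2]$. Passing to subsequences and using the continuity theorem for Cauchy transforms, we get (1) and (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is clear.

{\it Necessity.} Assume (c) and take $z=3\ii$. Write $F_k=x_k+\ii y_k$ and, by symmetry of $\mu_k$, $1/G_k=\ii y_k'$. Both $y_k$ and $y'_k$ lie between $3$ and $10/3+o(1)$. Put
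$$
D_k=\sum_i\frac1{y_i}\int\frac{(x_i-t)^2}{(x_i-t)^2+y_i^2}\,\sigma_{i,k}(dt),\qquad
c_k=\frac1{y_k}-\frac1{y_k'} .
$$
The real part of \eqref{asym} and the Cauchy--Schwarz inequality give $x_k^2\le D_k/3+o(1)$. The imaginary part reads $y_k=3+\sum_iv_{i,k}/y_i-D_k+o(1)$, whereas $y_k'=3+\sum_iv_{i,k}/y_i'$. Therefore
$$
y_ky_k'\,c_k=D_k-\sum_iv_{i,k}c_i+o(1).
$$
Let a bar denote the average over $k\in[n]$. The bound on row sums gives first $\overline{|c|}\le\overline D/8+o(1)$, and then $\overline c\ge(\frac9{100}-\frac1{72})\overline D-o(1)$. Since $-\im(1/F_k)\ge1/y_k-x_k^2/27$, we conclude that
$$
\im(G_\mu-G_\nu)(3\ii)\ge\Big(\frac9{100}-\frac1{72}-\frac1{81}\Big)\overline D-o(1).
$$
The coefficient is positive, so $\overline D\to0$ and $\overline{x^2}\to0$. If $|t|>2\tau$, then $|t-x_i|>\tau$ or $|x_i|>\tau$. Hence, with a constant $C_\tau$ depending only on $\tau$,
$$
\frac1n\sum_{i,k=1}^n\sigma_{i,k}(|t|>2\tau)\le C_\tau\overline D+\tau^{-2}\,\overline{x^2}\to0,
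$$
which is (a).
\end{proof}

For block variances, the moments of $\mu_0$ and $\mu$ are polynomials in the $n_k/n$, so these measures converge to \eqref{lim}. Theorem \ref{lind} therefore extends \cite[Theorems 7.1--7.2]{L1}.

\section{Resolvent estimates}

The results of this Section and the next one hold for both ordinary and strong pseudomatrices. We fix $2<p\le4$ and $\beta>0$, and assume that for all $i,j\in[n]$
\begin{equation}\label{mom}
\E|X_{i,j}|^p\le\beta^{p-2}v_{i,j},\qquad\|X_{j,j}e_j\|\le\beta,\qquad
\varepsilon:=\beta^{(p-2)/2}\le\tfrac12 .
\end{equation}
In the usual normalization $\beta$ is of order $n^{-1/2}$. Put $\theta=\max(\beta,\varepsilon^2)$. By Jensen's inequality, $\sqrt{v_{i,j}}\le\beta\le\theta\le\varepsilon$. In this Section, $C$ denotes constants which depend only on $s$.

\begin{Lemma}\label{trunc}
If $v_{i,j}>0$, there is a unit vector $f_{i,j}\in\cH^0_{i,j}$ in the domain of $Y_{i,j}$ such that, with the indices omitted,
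$$
(1-\varepsilon^2)\sqrt v\le\langle h,f\rangle\le\sqrt v,\qquad
\|Yf\|\le2\varepsilon,\qquad|\langle Yf,f\rangle|\le3\theta .
$$
If $p=4$ and $\E X^3=0$, then $|\langle Yf,f\rangle|\le3\varepsilon^2$.
\end{Lemma}

\begin{proof}
Let $Z=X1_{\{|X|\le1\}}$, $m=\E Z$ and $l=\E(X-Z)^2\le\varepsilon^2v$. Since $m=-\E(X-Z)$, we have $m^2\le l$ and $|m|\le l\le\varepsilon^4$. The vector $a=(Z-m)\xi\in\cH^0$ satisfies
$$
\|a\|^2=v-l-m^2\in[v/2,v],\qquad\langle h,a\rangle=v-l .
$$
Moreover, $Ya$ is the projection of $Xa=Z^2\xi-mh$ onto $\cH^0$, and $\E Z^4\le\varepsilon^2v$. Thus
$$
\|Ya\|\le(\varepsilon+\varepsilon^4)\sqrt v,\qquad\langle Ya,a\rangle=\E Z^3-2m\,\E Z^2 .
$$
If $p\le3$, then $|\E Z^3|\le\E|X|^p\le\varepsilon^2v$. If $p\ge3$, then $|\E Z^3|\le\E|X|^3\le\beta v$ by H\"older's inequality. If $p=4$ and $\E X^3=0$, then $|\E Z^3|=|\E(X-Z)^3|\le\varepsilon^2v$. So $f=a/\|a\|$ has all the stated properties.
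\end{proof}

Fix a root color $j$ and define real weights on words by
$$
\gamma_{iw}=\langle Y_{i,c(w)}f_{i,c(w)},f_{i,c(w)}\rangle,\qquad
\gamma_\emptyset=\langle X_{j,j}e_j,e_j\rangle .
$$
We put $\gamma_{iw}=0$ if $v_{i,c(w)}=0$, and $\gamma_\emptyset=0$ if $j=0$. In Section 6 it will be useful to change the variances slightly. Let therefore $V'$ be any nonnegative matrix with
\begin{equation}\label{vprime}
\Big|\sqrt{v'_{i,k}}-\sqrt{v_{i,k}}\Big|\le\varepsilon^2\sqrt{v_{i,k}}\qquad(i,k\in[n]).
\end{equation}
For the rest of this Section, $T$ and $\rho$ are associated with $V'$, so that $\|T\|\le3\sqrt s$. Put $\mu'_j=\mu_j(V')$ and
$$
Q_j(z)=\|\rho(z)\|^2=\|\rho(\bar z)\|^2=\frac{|\im G_{\mu_j'}(z)|}{y},\qquad
\Gamma_j(z)=\sum_w\gamma_w\,\rho_w(z)^2 .
$$
Note that $|\Gamma_j|\le3\theta Q_j$.

\begin{Proposition}\label{res}
For $z\in\C^+$ and $R>0$,
$$
|G_{\nu_j}-G_{\mu'_j}-\Gamma_j|\le C\varepsilon^2\Big(1+\frac1y\Big)Q_j,\qquad
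\nu_j\big(|t|\ge3\sqrt s+R\big)\le\frac{C\varepsilon^2}{R^2}.
$$
\end{Proposition}

\begin{proof}
We discard the words which are separated from the root by an edge of weight zero. This does not change $\rho$. Define $J$ recursively by
$$
J\delta_\emptyset=e_j,\qquad J\delta_{iw}=f_{i,c(w)}\otimes J\delta_w .
$$
Here $f\otimes\xi=f$, and a tensor which does not belong to the space on which $S$ acts is replaced by zero. Call $w$ {\it reduced} if $J\delta_w\ne0$. Distinct reduced words are mapped into distinct summands of $\cH$. So $J$ is a partial isometry, and $P=J^*J$ projects onto the reduced words.

If $w$ is reduced, then so is $iw$ for every $i\ne c(w)$. If $w$ is not reduced, then no $iw$ is. Hence $\|P^\perp TP\|\le\max_k(v'_{k,k})^{1/2}\le2\beta$. From $(z-P^\perp TP^\perp)P^\perp\rho=P^\perp TP\rho$ we get
\begin{equation}\label{perp}
\|P^\perp\rho\|\le2\beta\|\rho\|/y .
\end{equation}

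On finitely supported vectors, the definitions of $S$ and $T$ give
$$
E:=SJ-JT=E_1+J(J^*E_1)^*+E_2-JPTP^\perp .
$$
Here $E_1$ and $E_2$ vanish on the words which are not reduced. On the reduced ones,
$$
E_1\delta_w=\sum_{i:\,iw\ {\rm reduced}}\Big(h_{i,c(w)}-\sqrt{v'_{i,c(w)}}\,f_{i,c(w)}\Big)\otimes J\delta_w,
$$
$$
E_2\delta_{iw}=Y_{i,c(w)}f_{i,c(w)}\otimes J\delta_w,\qquad E_2\delta_\emptyset=X_{j,j}e_j,
$$
with $E_2\delta_\emptyset=0$ if $j=0$. The first two terms of $E$ compare the creation parts and the annihilation parts of $S$ and $T$, respectively.

By Lemma \ref{trunc} and \eqref{vprime},
$$
\|h-\sqrt{v'}f\|\le2\varepsilon\sqrt v,\qquad|\langle h,f\rangle-\sqrt{v'}|\le2\varepsilon^2\sqrt v
$$
for each pair of indices. Each of $E_1$, $J^*E_1$ and $E_2$ maps the basis to mutually orthogonal vectors. Therefore
$$
\|E_1\|\le2\varepsilon\sqrt s,\qquad\|J^*E_1\|\le2\varepsilon^2\sqrt s,\qquad
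\|E_2\|\le2\varepsilon,\qquad\|E\|\le C\varepsilon .
$$
Since $S$ is closed, the range of $J$ lies in its domain and $SJ=JT+E$ everywhere. It follows that
$$
(z-S)^{-1}e_j=J\rho(z)+(z-S)^{-1}E\rho(z).
$$
We use this identity at $z$ and then at $\bar z$, together with $J^*e_j=\delta_\emptyset$:
\begin{align*}
G_{\nu_j}(z)-G_{\mu_j'}(z)&=\langle E\rho(z),(\bar z-S)^{-1}e_j\rangle\\
&=\langle J^*E\rho(z),\rho(\bar z)\rangle+\langle E\rho(z),(\bar z-S)^{-1}E\rho(\bar z)\rangle .
\end{align*}
The last term has modulus at most $C\varepsilon^2Q_j/y$. In the first term, $J^*E_1$ and its adjoint contribute at most $C\varepsilon^2Q_j$. By \eqref{perp}, $PTP^\perp$ contributes at most $4\beta^2Q_j/y$. The operator $J^*E_2$ is diagonal, with entries $\gamma_w$ on the reduced words, and $\overline{\rho_w(\bar z)}=\rho_w(z)$. Its contribution therefore differs from $\Gamma_j$ by at most
$$
3\theta\,\|P^\perp\rho\|\,\|\rho\|\le6\varepsilon^2Q_j/y .
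$$
This proves the first inequality.

Let $\Pi$ be the spectral projection of $S$ for the set $\{|t|\ge3\sqrt s+R\}$. From $S\Pi J=\Pi JT+\Pi E$ we get $(3\sqrt s+R)\|\Pi J\|\le3\sqrt s\,\|\Pi J\|+\|E\|$. Hence $\|\Pi e_j\|\le\|E\|/R$, which is the second inequality.
\end{proof}

To pass to distribution functions we use a variant of Pleijel's formula \cite{Pl}.

\begin{Lemma}\label{smooth}
Let $\lambda,\lambda'$ be probability measures and $H=G_\lambda-G_{\lambda'}$. For $x\in\R$ and $\eta>0$,
\begin{align*}
|(\lambda-\lambda')(-\infty,x]|\le{}&2\eta\,|\im G_{\lambda'}(x+\ii\eta)|+2\eta\,|H(x+\ii\eta)|\\
&+\Big|\int_\eta^\infty\re H(x+\ii y)\,dy\Big| .
\end{align*}
\end{Lemma}

\begin{proof}
Let
$$
\Phi(u)=\frac12+\frac1\pi\arctan\frac u\eta+\frac1\pi\,\frac{\eta u}{u^2+\eta^2}.
$$
For $u=\eta\cot\phi$ with $0<\phi\le\pi/2$, we have $1-\Phi(u)=\frac2\pi\int_0^\phi\sin^2t\,dt\in[0,\sin^2\phi]$. By symmetry, $|\Phi(u)-1_{\{u\ge0\}}|\le\eta^2/(u^2+\eta^2)$ for all $u$. So replacing $1_{\{t\le x\}}$ by $\Phi(x-t)$ costs at most $\eta(|\im G_\lambda|+|\im G_{\lambda'}|)$, evaluated at $x+\ii\eta$. Since $\arctan(u/\eta)=\int_\eta^\infty u(u^2+y^2)^{-1}dy$, bounded convergence gives
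$$
\pi\int\Phi(x-t)\,(\lambda-\lambda')(dt)=\int_\eta^\infty\re H(x+\ii y)\,dy+\eta\re H(x+\ii\eta),
$$
with an improper integral on the right. The assertion follows.
\end{proof}

\section{Berry--Esseen estimates}

We can now prove the estimates for arbitrary variances. For $q\in\{1,\infty\}$, let $\Delta_q$ be the $L^q(\R)$-distance between distribution functions. Thus $\Delta_1$ is the Wasserstein distance and $\Delta_\infty$ is the Kolmogorov distance. For functions of $x$, let $\|\cdot\|_\infty$ be the supremum norm on $\R$, and let $\|\cdot\|_1$ be the norm of $L^1[-A,A]$, where $A=3\sqrt s+1$.

\begin{Lemma}\label{reduce}
Assume \eqref{mom} and \eqref{vprime}. Let $(\bar\nu,\bar\mu,\bar\Gamma,\bar Q)$ be a convex combination of the quadruples $(\nu_j,\mu'_j,\Gamma_j,Q_j)$. If $q=1$, put $M=1$. If $q=\infty$, suppose that $\bar\mu$ has a density bounded by $M\ge1$. Then, with $C$ depending only on $s$,
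\begin{equation}\label{qbound}
\|\bar Q(\cdot+\ii y)\|_q\le\frac{CM}{y(1+y)},
\end{equation}
\begin{equation}\label{main}
\Delta_q(\bar\nu,\bar\mu)\le CM\varepsilon+\Big\|\int_\varepsilon^\infty\re\bar\Gamma(\cdot+\ii y)\,dy\Big\|_q .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\bar Q(z)=\int|z-t|^{-2}\bar\mu(dt)$. In both cases its norm is at most $\pi M/y$ and at most $2A/y^2$, which gives \eqref{qbound}.

Proposition \ref{res} passes to convex combinations. Apply Lemma \ref{smooth} with $\eta=\varepsilon$. Since $\theta\le\varepsilon$, its first two terms are at most $C\varepsilon^2\bar Q(x+\ii\varepsilon)$, which has norm at most $CM\varepsilon$. Replacing $H$ by $\bar\Gamma$ in the third term causes an error of norm at most
$$
C\varepsilon^2\int_\varepsilon^\infty\Big(1+\frac1y\Big)\frac{M\,dy}{y(1+y)}=CM\varepsilon .
$$
For $q=1$, the set $\{|x|>A\}$ contributes at most $C\varepsilon^2$, by the second inequality of Proposition \ref{res}.
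\end{proof}

\begin{Theorem}\label{BE}
Assume \eqref{col} and \eqref{mom}, and put
$$
\mathcal E=\beta^{(p-2)/2}\quad{\rm if}\ 2<p<4,\qquad\qquad
\mathcal E=\beta\log(1/\beta)\quad{\rm if}\ p=4 .
$$
Let $(\bar\nu,\bar\mu)$ be $(\nu,\mu)$ or any of the pairs $(\nu_j,\mu_j)$, $0\le j\le n$. Then
$$
\Delta_1(\bar\nu,\bar\mu)\le C\mathcal E .
$$
If $\bar\mu$ has a density bounded by $M\ge1$, then
$$
\Delta_\infty(\bar\nu,\bar\mu)\le CM\mathcal E .
$$
The constant $C$ depends only on $s$ and $p$. If $p=4$ and all the numbers $\E X_{i,j}^3$ and $\langle X_{j,j}e_j,e_j\rangle$ vanish, one can take $\mathcal E=\beta$.
\end{Theorem}

\begin{proof}
Take $V'=V$. By \eqref{qbound} and $|\bar\Gamma|\le3\theta\bar Q$, the last term of \eqref{main} is at most $CM\theta\log(1+1/\varepsilon)$. If $p=4$, then $\theta=\varepsilon=\beta$. If $p<4$, then $\theta=\varepsilon^{a}$ with $a=\min(2,2/(p-2))>1$, so this term is at most $CM\varepsilon$. Under the last assumption, Lemma \ref{trunc} gives $|\bar\Gamma|\le3\varepsilon^2\bar Q$, with the same conclusion.
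\end{proof}

A logarithm of the same kind appears in perturbation bounds for Lipschitz functions of operators \cite{AP}.

Consider a strong pseudomatrix whose entries vanish outside the diagonal and the edges of a digraph, and otherwise have distributions depending only on the row. Then $\nu_0$ is the digraph convolution of \cite{JL,JOW}, so Theorem \ref{BE} gives rates for these convolutions too. The method also applies to the arcsine law, although its density is unbounded. Recall that the monotone convolution $\vartriangleright$ corresponds to composition of reciprocal Cauchy transforms.

\begin{Corollary}
Let $\lambda_1,\ldots,\lambda_n$ be centered probability measures whose variances $v_i$ add up to one. Suppose that $\int|t|^p\lambda_i(dt)\le\beta^{p-2}v_i$ for all $i$, where $2<p\le4$. If $\alpha$ is the arcsine law of variance one, then
$$
\Delta_\infty(\lambda_1\vartriangleright\ldots\vartriangleright\lambda_n,\alpha)\le C\beta^{(p-2)/4}
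$$
with an absolute constant $C$. In particular, a finite fourth moment gives the rate $n^{-1/4}$ in the monotone central limit theorem.
\end{Corollary}

\begin{proof}
Take the strong pseudomatrix in which $X_{i,j}$ has distribution $\lambda_i$ for $i\ge j$ and vanishes for $i<j$. Put $F_0=1/G_{\nu_0}$. By Lemma \ref{branch}, $F_n=z$ and $F_{k-1}=F_k-K_{k,k}(F_k)$. So $\nu_0=\lambda_1\vartriangleright\ldots\vartriangleright\lambda_n$. If each $\lambda_i$ is replaced by the arcsine law of variance $v_i$, whose reciprocal Cauchy transform is $\sqrt{z^2-2v_i}$, we obtain $\alpha$.

The two arrays have the same $V$, with $s=1$. Both satisfy the moment bound in \eqref{mom} with $2\beta$ in place of $\beta$. We may assume that $\varepsilon=(2\beta)^{(p-2)/2}\le1/2$. By Proposition \ref{res}, there is an absolute constant $C_0\ge1$ such that
$$
\max\big(|G_{\nu_0}-G_0|,\,|G_\alpha-G_0|\big)\le C_0\,\varepsilon\,|\im G_0|/y\qquad(y\ge\varepsilon).
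$$
For $y\ge\eta:=2C_0\varepsilon$ it follows that $|\im G_0|\le2|G_\alpha|=2|z^2-2|^{-1/2}\le2y^{-1/2}$. Hence $|G_{\nu_0}-G_\alpha|\le2\eta y^{-3/2}$, and Lemma \ref{smooth} gives $\Delta_\infty(\nu_0,\alpha)\le10\sqrt\eta$.
\end{proof}

The rate $n^{-1/4}$ cannot be improved \cite[Remark 3.2]{ASW}.

\section{Block variances}

In this Section we remove the logarithm for block variances. The Green functions of the tree are then algebraic, as is familiar for periodic trees \cite{ABS}. The use of a positive diagonal to control them goes back to the study of trees of finite cone type in \cite{KLW}.

\begin{Lemma}\label{alg}
Let $T$ and $\rho$ be associated with a nonnegative $r\times r$ matrix $B$ and a root color $m$. Let $W$ consist either of one word of length at most one, or of all words with two prescribed first letters. Put $H=\sum_{w\in W}\rho_w^2$. Then
$$
\sup_{0<\eta\le1}\Big\|\int_\eta^\infty\re H(\cdot+\ii y)\,dy\Big\|_q<\infty
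$$
for $q=1$. The same holds for $q=\infty$ if $m\ge1$ and $b_{k,k}>0$ for all $k$.
\end{Lemma}

\begin{proof}
In this proof $G_k=G_{\mu_k(B)}$. Since $|H|\le\|\rho\|^2\le\operatorname{dist}(z,\operatorname{spec}T)^{-2}$, only the region where $y\le1$ and $x$ is bounded matters.

{\it Algebraicity.} For $l\in[r]$, let $H_{l,m}=\sum_{c(w)=l}\rho_w^2$, computed for the root color $m$. Splitting the words according to their last letter and using \eqref{qve}, we get
\begin{equation}\label{lin}
H_{l,m}=G_m^2\Big(\delta_{l,m}+\sum_kb_{k,m}H_{l,k}\Big).
\end{equation}
Again by \eqref{qve}, $H$ is one of the functions
\begin{equation}\label{list}
G_m^2,\qquad b_{k,m}G_k^2G_m^2,\qquad b_{k,l}G_k^2\,(H_{l,m}-\delta_{l,m}G_m^2).
\end{equation}
The functions $G_1,\ldots,G_r$ solve the $r$ polynomial equations $G_l(z-\sum_kb_{k,l}G_k)=1$. At this solution the Jacobian determinant is asymptotic to $z^r$ at infinity, so it is not identically zero. By the Jacobian criterion, the $G_k$ are algebraic over $\C(z)$. The linear system \eqref{lin} is nonsingular for large $z$, so $H$ is algebraic as well. Consequently $H$ continues analytically across $\R$ outside a finite set $Z$. Near each $t\in Z$ it has in $\C^+$ a convergent Puiseux expansion in fractional powers of $z-t$.

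{\it The case $q=1$.} Let $\Pi_t$ be the spectral projection of $T$ for $\{t\}$. As $y\downarrow0$, both vectors $\pm\ii y\,\rho(t\pm\ii y)$ tend to $\Pi_t\delta_\emptyset$. Hence
$$
(\ii y)^2H(t+\ii y)\to\kappa_t:=\sum_{w\in W}|\langle\Pi_t\delta_\emptyset,\delta_w\rangle|^2\in\R .
$$
So the expansions of $H-\sum_{t\in Z}\kappa_t(z-t)^{-2}$ contain only exponents greater than $-2$, and this function is integrable over $[-A,A]\times(0,1]$. For the remaining terms we use
$$
\int_\eta^\infty\re\frac{1}{(x-t+\ii y)^2}\,dy=-\frac\eta{(x-t)^2+\eta^2},
$$
which has norm $\pi$ in $L^1(\R)$ for every $\eta>0$.

{\it The case $q=\infty$.} Taking imaginary parts in \eqref{qve} gives
\begin{equation}\label{imag}
|\im G_m|=|G_m|^2\Big(y+\sum_kb_{k,m}|\im G_k|\Big).
\end{equation}
Thus $|G_m|^2\le1/b_{m,m}$ for all $m\in[r]$. Also $y|H_{l,k}|\le|\im G_k|$. Fix $t\in\R$ and $l\in[r]$. The functions $G_k$ and $(z-t)H_{l,k}$ are algebraic and bounded on the ray $z=t+\ii y$. So, as $y\downarrow0$, the limits
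$$
g_k=\lim G_k,\qquad c_k=\lim yH_{l,k}\qquad(k\in[r])
$$
exist. Put $a_k=|\im g_k|$. By \eqref{lin} and \eqref{imag},
$$
|c_k|\le a_k,\qquad c_m=g_m^2\sum_kb_{k,m}c_k,\qquad a_m=|g_m|^2\sum_kb_{k,m}a_k .
$$
Suppose that some $c_k$ is nonzero. Among the indices with $a_m>0$, choose $m$ for which $\kappa=|c_m|/a_m$ is largest. Then
$$
0<\kappa a_m=|c_m|\le|g_m|^2\sum_kb_{k,m}|c_k|\le\kappa a_m .
$$
Equality in the triangle inequality forces the nonzero term $g_m^2b_{m,m}c_m$ to be a positive multiple of $c_m$. Then $g_m$ is real, contrary to $a_m>0$. So all $c_k$ vanish.

By \eqref{list}, $yH(t+\ii y)\to0$ for every root color in $[r]$. All Puiseux exponents of $H$ are therefore greater than $-1$. Hence $|H|\le Cy^{-1+a}$ for some $C,a>0$, all $x$ and all $y\le1$, which completes the proof.
\end{proof}

\begin{Theorem}\label{block}
Suppose that the arrays have block variances and that, uniformly in $i,j$,
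$$
\E X_{i,j}^4=O(n^{-2}),\qquad\|X_{j,j}e_j\|=O(n^{-1/2}).
$$
Then
$$
\Delta_1\big(\nu_0,\mu_0(B)\big)=O(n^{-1/2}),\qquad
\Delta_1\Big(\nu,\sum_kd_k\mu_k(B)\Big)=O(n^{-1/2}).
$$
If, as in \cite{L1}, $u_{k,k}>0$ for all $k$, then also
$$
\Delta_\infty\Big(\nu,\sum_kd_k\mu_k(B)\Big)=O(n^{-1/2}).
$$
\end{Theorem}

\begin{proof}
Put $v'_{i,j}=b_{k,l}/n_k$ for $i\in N_k$ and $j\in N_l$. The nonzero variances are of exact order $1/n$, and $v'_{i,j}=v_{i,j}(1+O(1/n))$. So for large $n$, \eqref{mom} and \eqref{vprime} hold with $p=4$ and $\varepsilon=\theta=\beta=C_1n^{-1/2}$, where $C_1$ is a large constant.

Let $j\in N_m$, or $j=m=0$. By uniqueness in \eqref{qve}, $\mu'_j=\mu_m(B)$. For a word $w$ over $[n]$, let $\hat w$ be the word over $[r]$ obtained by replacing each letter by the number of its block. Let $\hat\rho$ be associated with $B$ and the root color $m$. By \eqref{qve}, $\rho_w^2$ equals $\hat\rho_{\hat w}^{\,2}$ divided by the number of words with image $\hat w$. Therefore
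$$
\Gamma_j=\sum_{\hat w}\hat\gamma_{\hat w}\,\hat\rho_{\hat w}^{\,2},
$$
where $\hat\gamma_{\hat w}$ is the average of $\gamma_w$ over those words. If $\hat w$ has length at least two, this average depends only on its first two letters.

Thus $\Gamma_j$ is a linear combination of $1+r+r^2$ functions from Lemma \ref{alg}, which do not depend on $n$. The coefficients are real and bounded by $3\beta$. Now \eqref{main} gives $\Delta_1(\nu_j,\mu_m(B))=O(n^{-1/2})$, uniformly in $j$. If $m\ge1$ and the diagonal is positive, then $\mu_m(B)$ has a bounded density by \eqref{imag}, and we get the same bound for $\Delta_\infty$. It remains to average over $j$ and use $n_m/n=d_m+O(1/n)$.
\end{proof}

\section{Lower bounds}

Finally, we show that the above rates and moment conditions are sharp. All examples have block variances, bounded entries and $X_{j,j}e_j=0$. The last property is obtained by adjoining a null vector $e_j$ to $\cH_{j,j}$. We let $n$ run over the multiples of a fixed integer, with $n_k=d_kn$, so that $\mu=\sum_kd_k\mu_k(B)$ does not depend on $n$.

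\begin{Theorem}
Let $2<p<4$. Each of the following occurs for some sequence of arrays as above, with some $c>0$ and all large $n$.
\begin{enumerate}
\item $\|X_{i,j}\|=O(n^{-1/2})$, $\mu$ is the standard semicircle law, and
$$\Delta_\infty(\nu,\mu)\ge c\,n^{-1/2}\log n .$$
\item $\E|X_{i,j}|^p=O(n^{-p/2})$ and $\Delta_1(\nu,\mu)\ge c\,n^{-(p-2)/4}$.
\item $\E|X_{i,j}|^p=O(n^{-p/2})$, $\mu$ has a bounded density, and
$$\Delta_\infty(\nu,\mu)\ge c\,n^{-(p-2)/4}.$$
\item $\E|X_{i,j}|^p=O(n^{-p/2})$, all $u_{k,k}$ are positive, and $\sqrt n\,\Delta_\infty(\nu,\mu)\to\infty$.
\item $\|X_{i,j}\|=O(n^{-1/2})$, $r=1$, and both $\Delta_q(\nu,\mu)$ and $\Delta_q(\nu_0,\mu_0)$ are at least $c\,n^{-1/2}$ for $q=1,\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\kappa$ be a finitely supported probability measure. We say that an entry of variance $v$ has {\it type} $\kappa$ if $\cH^0=L^2(\kappa)$, $Y$ is multiplication by $t$, and $h$ is the constant $\sqrt v$. Then $K=vG_\kappa$. Put
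$$
\lambda=n^{-1/2},\qquad\tau=n^{-(p-2)/2},\qquad\kappa_a=(1-\tau)\delta_0+\tau\delta_a\quad(a=1,2).
$$
Entries of type $\delta_0$ or $\delta_{\pm\lambda}$ have norm $O(n^{-1/2})$. For type $\kappa_a$, write $h=\sqrt{v(1-\tau)}\,f_0+\sqrt{v\tau}\,f_1$, where $f_0,f_1$ are unit eigenvectors of $Y$. Then $\|Xf_0\|\le\sqrt v$, and $\|X\|\le3$ for large $n$. By Jensen's inequality,
$$
\E|X|^p=\big\||X|^{(p-2)/2}h\big\|^2\le2v\big(v^{(p-2)/2}+9\tau\big)=O(n^{-p/2}).
$$
A small resonant atom of this kind was used for boolean lower bounds in \cite{MS2}.

Unless stated otherwise, $d_k=1/r$, the entries of $B$ vanish, and the $X_{i,j}$ have type $\delta_0$. By symmetry, the functions of Lemma \ref{branch} depend only on the block, and we index them by blocks. Note that $G_{\nu_j}=1/F_k^\circ$ for $j\in N_k$, and that $F_k^\circ=F_k$ if $b_{k,k}=0$.

Let $g$ and $\varrho$ be the Cauchy transform and the density of the standard semicircle law. We shall twice meet the system $m_1=1/(z_1-m_2)$, $m_2=1/(z_2-m_1)$ with $z_1,z_2\in\C^+$. It implies that $z_1m_1=z_2m_2$ is a root of $P-P^2/(z_1z_2)=1$. The branch with $P\to1$ at infinity is
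\begin{equation}\label{two}
m_k=\zeta g(\zeta)/z_k,\qquad\zeta=\sqrt{z_1}\sqrt{z_2}.
\end{equation}

(1) Let $r=2$, $d_1=1/3$, $d_2=2/3$ and $b_{1,2}=b_{2,1}=1$. Then $G_\mu=g$. Give the entries of the block $(1,2)$ the type $\delta_\lambda$, and those of the block $(2,1)$ the type $\delta_{-\lambda}$. By Lemma \ref{branch}, $m_1=1/(F_1-\lambda)$ and $m_2=1/(F_2+\lambda)$ are given by \eqref{two} with $z_1=z-\lambda$ and $z_2=z+\lambda$. For $2\lambda\le x\le1$ we have
$$
\zeta=\sqrt{x^2-\lambda^2}=x+O(\lambda),\qquad
\frac{\zeta}{x\mp\lambda}=1\pm\frac\lambda x+O\Big(\frac{\lambda^2}{x^2}\Big).
$$
In particular the $m_k$ are bounded there, so that
$$
\im(1/F_k)=|1\pm\lambda m_k|^{-2}\im m_k=(1+O(\lambda))\im m_k .
$$
By Stieltjes inversion, the density of $\nu$ on this interval is
$$
\varrho(x)\Big(1-\frac\lambda{3x}\Big)+O\Big(\lambda+\frac{\lambda^2}{x^2}\Big).
$$
Hence $(\mu-\nu)[2\lambda,1]=\frac1{3\pi}\lambda\log(1/\lambda)+O(\lambda)$.

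(2) Let $r=2$ and $b_{2,1}=1$, with entries of type $\kappa_1$ in this block. Then
$$
F_2=z,\qquad F_1=z-\frac{1-\tau}z-\frac\tau{z-1}=\frac{(z-1)^2(z+1)-\tau}{z(z-1)} .
$$
So $\nu$ has no mass within distance $\sqrt{\tau/3}$ of the point $1$, whereas $\mu\{1\}=1/4$. Thus $\Delta_1(\nu,\mu)\ge\frac14\sqrt{\tau/3}$.

For (3) and (4), let $I$ be the interval of points $x=5/2+t$ with $\sqrt\tau/4\le t\le\sqrt\tau/2$. Put $\tilde g=G_{\kappa_2}(1/g)$. On $I$ both $g$ and $\tilde g$ are real, and
\begin{equation}\label{exp}
g=\frac12-\frac t3+O(\tau),\qquad
\tilde g=(1-\tau)g+\frac\tau{1/g-2}=\frac12-\frac t3+\frac{3\tau}{4t}+O(\tau).
\end{equation}

(3) Let $r=4$, $b_{1,2}=b_{2,1}=b_{3,4}=b_{4,3}=1$ and $b_{3,1}=b_{3,2}=5$. Then
$$
G_\mu(z)=\tfrac12\,g(z-5g(z))+\tfrac12\,g(z).
$$
So $\mu$ has a bounded density, which is continuous and positive at $5/2$, and $\mu(I)\ge c\sqrt\tau$. Give the entries of the block $(3,1)$ the type $\kappa_2$. Then $1/F_3=1/F_4=g$, while $1/F_1$ and $1/F_2$ are given by \eqref{two} with $z_1=z-5\tilde g$ and $z_2=z-5g$. By \eqref{exp}, on $I$ we have
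$$
z_1=\frac{8t}3-\frac{15\tau}{4t}+O(\tau)<0<z_2=\frac{8t}3+O(\tau).
$$
Hence $\zeta$ is purely imaginary and $\zeta g(\zeta)$ is real. So $G_\nu$ has continuous real boundary values near $I$, and $\nu(I)=0$.

(4) Choose $k\ge1$ with $(p-2)(1+2^{-k})<2$. Let $r=k+1$, $b_{l,l}=1$ for all $l$, $b_{k+1,k}=1$, and $b_{l+1,l}=1/2$ for $l<k$. Give the entries of the block $(k+1,k)$ the type $\kappa_2$. Let the entries $X_{j,j}$ be semicircular, with the prescribed variance $v=r/n$. Their K-transform satisfies $K(z)=v/(z-K(z))$. So Lemma \ref{branch} gives $F_l^\circ=F_l+v/F_l$ and
$$
\frac1{F_{k+1}}=g(z),\qquad\frac1{F_k}=g(z-\tilde g),\qquad
\frac1{F_l}=g\Big(z-\frac1{2F_{l+1}}\Big)\quad(l<k).
$$
With $\tau=0$ these formulas give the Cauchy transforms of the $\mu_l(B)$. In that case all arguments of $g$ exceed $2$ when $x>5/2$. Hence $\mu(I)=0$.

For $\tau>0$, write $2+w_l$ for the boundary value on $I$ of the argument of $g$ in the formula for $1/F_l$. By \eqref{exp}, $w_k=4t/3-3\tau/(4t)+O(\tau)$ is negative and of exact order $\sqrt\tau$. In the closed upper half-plane $g(2+w)=1-\sqrt w+O(w)$. So, uniformly on $I$,
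$$
w_l=t+\tfrac12\sqrt{w_{l+1}}+O(w_{l+1})=\tfrac12\sqrt{w_{l+1}}\,(1+o(1))\qquad(l<k).
$$
Thus $\sqrt{w_1}$ has modulus of exact order $\tau^{2^{-k-1}}$ and argument $2^{-k}\pi+o(1)$. Hence $F_1\to1$, and both $\im F_1$ and $\im F_1^\circ=(1-v|F_1|^{-2})\im F_1$ are of that order. It follows that
$$
\nu(I)\ge c\,\tau^{(1+2^{-k})/2}=c\,n^{-(p-2)(1+2^{-k})/4},
$$
which proves (4) by the choice of $k$.

(5) Let $r=1$ and $b_{1,1}=1$, with all entries of type $\delta_\lambda$. Then $\|S\|\le3$. The third moments of $\nu_0$ and $\nu$ are $\lambda$ and $(1-1/n)\lambda$, whereas $\mu_0=\mu$ is symmetric. Integration by parts over $[-3,3]$ gives the assertion.
\end{proof}

\end{document}
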